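\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oh}{\tfrac12}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\{\lambda(t)\}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Correlation functions of the Schur process\\ from the Cauchy--Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Okounkov and Reshetikhin proved that the Schur process is
determinantal, with a kernel given by a double contour integral.
We derive their theorem, for all the parameters they allow, from the
Cauchy--Binet formula for finite matrices and an estimate by geometric
series. On a finite time interval, two of the Wiener--Hopf factors have
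no effect on the process, and they can be chosen so that the product of
all transition symbols is $1$. The kernel can then be read off from a
bordered determinant without inverting any matrix.
\end{abstract}

\section{Introduction}

\subsection{Schur process and its correlation functions}

\subsubsection{}

This note gives a short proof of the main result of \cite{OR},
Theorem~1 of that paper. The Schur process is a random sequence of
partitions $\cl$ whose transition weights are built from skew Schur
functions. The theorem says that the probability that the set
$\{(t,\lambda(t)_i-i+\oh)\}$ contains given points $u_1,\dots,u_n$ equals
$$
\det\big(K(u_i,u_j)\big)_{i,j=1}^n
$$
for an explicit kernel $K$, see Theorem \ref{main} below. The local
asymptotics of random 3-dimensional Young diagrams are deduced in
\cite{OR} from this formula by a saddle-point argument, which we do
not revisit.

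\subsubsection{}

Several proofs are known. The original one extends Okounkov's treatment
of the Schur measure \cite{O} and takes place in the infinite wedge
space. It needs the identification of skew Schur functions with matrix
elements of vertex operators, the commutation relations of these
operators with each other and with the fermions, and Wick's formula.
Aggarwal \cite{A} found a proof by Macdonald difference operators.

The proofs closest to ours are those of Johansson \cite{J1} and of
Borodin and Rains \cite{BR}. Both first establish the Eynard--Mehta
theorem \cite{EM}, by Fredholm expansions and by conditional
$L$-ensembles, respectively. That theorem expresses the kernel through
the inverse of a large Gram matrix, and the main task is then to find
this inverse. Johansson quotes an estimate for inverses of finite
Toeplitz matrices; see \cite{J2} for a survey and \cite{BD} for a
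Riemann--Hilbert approach. Borodin and Rains specialize to finitely many
variables, evaluate the cofactors by the Cauchy identity, turn the
resulting sums into integrals by residues, and return to general
parameters by approximation.

\subsection{The method}

\subsubsection{}

Our argument has no inversion step. A process that begins and ends with
the empty partition cannot move down at the start or up at the end. The
parameters of these two moves are therefore at our disposal, and we
choose them so that the product of all the symbols is $1$.

Next we confine the partitions to an $N\times N$ square. One application
of the Cauchy--Binet formula writes the unnormalized correlation
function as
$$
\det\begin{pmatrix} A & B\\ -C & -D\end{pmatrix}.
$$
Because of the normalization, $A$ is close to the identity matrix except
in one corner, where $B$ is negligible. Hence this determinant is
asymptotically $\det A\cdot\det(CB-D)$. Here $\det A$ tends to the
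partition function and $CB-D$ tends to the matrix $(K(u_i,u_j))$.

The whole proof, with its passages to the limit, is Section \ref{proof}.
It uses nothing about Schur functions beyond their definition as
determinants, and it does not need the value of the partition function.

\subsubsection{}

The ingredients have precedents. For invertible $A$, Lemma \ref{border}
is equivalent to the Eynard--Mehta formula, so its statement is not new.
We prove it directly by adding a source and a sink for each marked
point, in the spirit of the path method of \cite{L,GV}. It is well known
that the Eynard--Mehta formula is simplest in biorthogonal bases, see
\cite{B}. The two factors that we insert are the ones occurring in the
Wiener--Hopf inverse in \cite{J1}, and the freedom to insert them
corresponds to the invariance of the vacuum under half of the vertex
operators in \cite{O,OR}. Multiplication by triangular Toeplitz matrices
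is also a standard device in the study of Toeplitz determinants, see
\cite{BW}. The saving here comes from absorbing these factors into the
parameters before any computation is made.

\section{Schur process}

\subsection{Configurations}

We follow the notation of \cite{OR}. A \emph{configuration} is a
sequence of partitions $\cl$, $t\in\Z$, of which only finitely many are
nonempty. For a partition $\lambda$ put
$$
\fS(\lambda)=\{\lambda_i-i+\oh\}_{i\ge1}\subset\Z+\oh\,.
$$
We say that a configuration \emph{contains} a set
$U\subset\Z\times(\Z+\oh)$ if $x\in\fS(\lambda(t))$ for every
$(t,x)\in U$.

\subsection{Probabilities}

\subsubsection{}\label{param}

The parameters are functions $\phi[m](z)$, $m\in\Z+\oh$. The assumptions
are that the functions $\log\phi[m]$ are analytic in a common annulus
around the unit circle, that their Laurent series have no constant term,
and that $\sum_m|\log\phi[m](z)|$ converges uniformly in this annulus.

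Let $f_k$ denote the coefficient of $z^k$ in a Laurent series $f$.
Separating the positive and negative powers of $z$ in $\log\phi$ gives
the factorization
$$
\phi=\phi^+\phi^-\,,\qquad
\phi^\pm(z)=1+\sum_{k>0}\phi^\pm_{\pm k}\,z^{\pm k}\,.
$$
By Cauchy's estimates, the series $\sum_m\log\phi^\pm[m]$ also converge
absolutely and uniformly near the unit circle.

\subsubsection{}

The skew Schur functions are the Jacobi--Trudi determinants
\begin{equation}\label{JT}
s_{\lambda/\nu}(\phi^\pm)=
\det\Big(\phi^\pm_{\pm(\lambda_i-i-\nu_j+j)}\Big)_{i,j=1}^N\,,
\end{equation}
where $N$ is any integer not less than the lengths of $\lambda$ and
$\nu$. They vanish unless $\nu\subset\lambda$. The transition weight is
\begin{equation}\label{S}
\bS_\phi(\mu,\lambda)=\sum_\nu s_{\mu/\nu}(\phi^-)\,s_{\lambda/\nu}(\phi^+)\,.
\end{equation}

\begin{definition}\label{defS}
The weight of a configuration $\cl$ is
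$$
\prod_{m}\bS_{\phi[m]}\big(\lambda(m-\oh),\lambda(m+\oh)\big)\,.
$$
Let $Z$ be the total weight of all configurations and $Z(U)$ the total
weight of those containing $U$. The \emph{Schur process} is the measure
obtained on dividing the weights by $Z$. Its \emph{correlation
functions} are $\rho(U)=Z(U)/Z$.
\end{definition}

The definition presupposes that the series for $Z$ converges absolutely
and that $Z\ne0$. For completeness, we check in the appendix that this
is always so. The weights are allowed to be complex.

\subsection{The kernel}

Put
\begin{equation}\label{Phi}
\Phi(t,z)=\frac{\prod_{m>t}\phi^-[m](z^{-1})}{\prod_{m<t}\phi^+[m](z^{-1})}\,.
\end{equation}

\begin{definition}\label{defK}
Let $K((s,x),(t,y))$ be the coefficient of $z^xw^{-y}$ in
$$
\frac{\sqrt{zw}}{z-w}\,\frac{\Phi(s,z)}{\Phi(t,w)}\,,
$$
expanded for $z$ and $w$ near the unit circle, with $|z|>|w|$ if
$s\ge t$ and $|z|<|w|$ if $s<t$. In other words,
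\begin{equation}\label{Kint}
K((s,x),(t,y))=\frac1{(2\pi i)^2}\oint\!\!\oint
\frac{\Phi(s,z)}{\Phi(t,w)}\,\frac{z^{-x-1/2}\,w^{y-1/2}}{z-w}\,dz\,dw
\end{equation}
over two circles placed as indicated.
\end{definition}

\section{Correlation functions}\label{proof}

Fix a set $U$ of distinct points $u_i=(t_i,x_i)$, numbered so that
$t_1\le\dots\le t_n$. We are going to show that
\begin{equation}\label{goal}
Z(U)=Z\,\det\big(K(u_i,u_j)\big)_{i,j=1}^n\,.
\end{equation}

\subsection{Normalization}

\subsubsection{}

Take an integer $L>\max|t_i|$ and replace $\phi[m]$ by $1$ for $|m|>L$.
We have $\bS_1(\mu,\lambda)=\delta_{\mu\lambda}$ and
$\bS_\phi(\emptyset,\emptyset)=1$. So the configurations with
$\lambda(t)=\emptyset$ for $|t|\ge L$ keep their weights, and all the
others get weight $0$. As $L\to\infty$, the new values of $Z$ and $Z(U)$
therefore tend to the old ones. The same holds for \eqref{Kint}, since
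the products \eqref{Phi} converge uniformly. It is thus enough to prove
\eqref{goal} when $\phi[m]=1$ for $|m|>L$.

\subsubsection{}

Now $\lambda(\pm L)=\emptyset$. By \eqref{S}, the weight
$\bS_\phi(\emptyset,\lambda)$ does not involve $\phi^-$, and
$\bS_\phi(\mu,\emptyset)$ does not involve $\phi^+$. Hence the two
functions
$$
\phi^-[-L+\oh]\qquad\text{and}\qquad\phi^+[L-\oh]
$$
have no effect on the weights. They are also absent from $\Phi(t,z)$ for
$|t|<L$. We may change them without changing either side of
\eqref{goal}, and we redefine them by the conditions
\begin{equation}\label{norm}
\prod_m\phi^-[m]=1\,,\qquad\prod_m\phi^+[m]=1\,.
\end{equation}

\subsubsection{}

For $-L\le s\le t\le L$ and $x,y\in\Z+\oh$ put
$$
G_{s,t}(x,y)=\Big(\prod_{s<m<t}\phi[m]\Big)_{y-x}\,.
$$
The normalization \eqref{norm} gives $G_{-L,L}(x,y)=\delta_{xy}$ and
$$
\Phi(s,z)=\prod_{m>s}\phi[m](z^{-1})\,,\qquad
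\Phi(t,w)^{-1}=\prod_{m<t}\phi[m](w^{-1})\,.
$$
So for $|s|,|t|<L$ and $a\in\Z+\oh$, the coefficient of $z^xw^{-y}$ in
$(z/w)^a\,\Phi(s,z)/\Phi(t,w)$ is $G_{s,L}(x,a)\,G_{-L,t}(a,y)$. If
$s<t$, the sum of these numbers over all $a$ is $G_{s,t}(x,y)$, again
by \eqref{norm}. Since $\sqrt{zw}/(z-w)$ equals $\sum_{a<0}(z/w)^a$ for
$|z|>|w|$ and $-\sum_{a>0}(z/w)^a$ for $|z|<|w|$, we find
\begin{equation}\label{KG}
K((s,x),(t,y))=\sum_{a<0}G_{s,L}(x,a)\,G_{-L,t}(a,y)
-\one_{s<t}\,G_{s,t}(x,y)\,.
\end{equation}

\subsection{A finite determinant}

\subsubsection{}

Take an integer $N>\max|x_i|$ and put
$$
I=\{x\in\Z+\oh:\ |x|<N\}\,,\qquad V=\{a\in I:\ a<0\}\,.
$$
The map $\lambda\mapsto\fS(\lambda)\cap I$ identifies the partitions
inside the $N\times N$ square with the $N$-element subsets of $I$, and
it sends $\emptyset$ to $V$. Let $Z_N$ and $Z_N(U)$ be the parts of $Z$
and $Z(U)$ coming from configurations all of whose partitions lie in
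this square.

Write $\bT(f)=(f_{y-x})_{x,y\in I}$. By \eqref{JT}, \eqref{S} and the
Cauchy--Binet formula, for $\mu$ and $\lambda$ in the square the weight
$\bS_\phi(\mu,\lambda)$ is the minor of $\bT(\phi^-)\,\bT(\phi^+)$ with
rows $\mu$ and columns $\lambda$. Put
$$
G^N_{s,t}=\prod_{s<m<t}\bT(\phi^-[m])\,\bT(\phi^+[m])\,,
$$
with $m$ increasing from left to right. For $a,b\in V$ and
$1\le i,j\le n$ define
\begin{alignat*}{2}
A_{ab}&=G^N_{-L,L}(a,b)\,,&\qquad B_{aj}&=G^N_{-L,t_j}(a,x_j)\,,\\
C_{ib}&=G^N_{t_i,L}(x_i,b)\,,&\qquad
D_{ij}&=\one_{t_i<t_j}\,G^N_{t_i,t_j}(x_i,x_j)\,.
\end{alignat*}

\begin{lemma}\label{border}
We have $Z_N=\det A$ and
$$
Z_N(U)=\det\begin{pmatrix}A&B\\-C&-D\end{pmatrix}.
$$
\end{lemma}

\begin{proof}
The first formula is the case $n=0$ of the second. Append to $I$ a set
$J=\{*_1,\dots,*_n\}$ of new sites, and extend every $I\times I$ matrix
by the identity on $J$. Let $E_i$ be the identity matrix on $I\cup J$
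with its block in the rows and columns $(x_i,*_i)$ replaced by
$$
\begin{pmatrix}1&1\\-1&0\end{pmatrix}.
$$
We compute in two ways the principal minor on $V\cup J$ of the product
$$
R=G^N_{-L,t_1}\,E_1\,G^N_{t_1,t_2}\,E_2\cdots E_n\,G^N_{t_n,L}\,.
$$

An entry of $R$ is a sum over paths making one move for each factor.
A path can enter or leave $*_i$ only at the factor $E_i$. There a path
at $*_i$ must move to $x_i$, with weight $-1$, while a path at $x_i$ may
move to $*_i$, with weight $1$, and then stays at $*_i$ to the end. The
$I\times I$ block of $E_i$ is the identity. Consequently,
$$
R(a,b)=A_{ab}\,,\qquad R(a,*_j)=B_{aj}\,,\qquad R(*_i,b)=-C_{ib}\,,
$$
and $R(*_i,*_j)=-\one_{i<j}\,G^N_{t_i,t_j}(x_i,x_j)$. The last
expression is $-D_{ij}$, because $G^N_{t,t}$ is the identity and the
points $u_i$ are distinct. So the minor is the determinant in the lemma.

Now split each $G^N$ into its time steps and expand the same minor by
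the Cauchy--Binet formula, as a sum over chains of subsets of $I\cup J$
that begin and end with $V\cup J$. In a nonzero term, only the factor
$E_i$ can add or remove $*_i$. Since $*_i$ is present at both ends of
the chain, it is present throughout. Thus every subset in the chain is
$X\cup J$ for some $N$-element set $X\subset I$, that is, for some
partition in the square. The time steps contribute the transition
weights. The minor of $E_i$ with rows $X\cup J$ and columns $Y\cup J$
has a zero row or column unless $x_i\in X=Y$, and in that case it equals
$1$. The sum is therefore $Z_N(U)$.
\end{proof}

\subsection{The limit}

\subsubsection{}\label{walks}

The number $G_{s,t}(x,y)$ is a sum over walks from $x$ to $y$ on
$\Z+\oh$. Such a walk makes one jump for each factor $\phi^\pm[m]$, and
a jump by $k$ has weight $\phi^\pm_k[m]$. The number $G^N_{s,t}(x,y)$ is
the sum over those walks that stay in $I$.

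Choose $r\in(0,1)$ so that the finitely many sums
$\sum_k|\phi^\pm_k[m]|\,r^{-|k|}$, $|m|<L$, converge, and let $c$ be
their product. The walks from $x$ whose length $\sum|k|$ is at least
$\ell$ then have total absolute weight at most $c\,r^\ell$. A walk from
$x\in I$ to $y\in I$ has length at least $|x-y|$, and at least
$2N-|x|-|y|$ if it leaves $I$. Hence
\begin{equation}\label{est}
|G^N_{s,t}(x,y)|\le c\,r^{|x-y|}\,,\qquad
|G^N_{s,t}(x,y)-G_{s,t}(x,y)|\le c\,r^{2N-|x|-|y|}\,.
\end{equation}
In particular, uniformly in $N$, $a$ and $b$,
\begin{equation}\label{ABC}
A_{ab}-\delta_{ab}=O\big(r^{2N-|a|-|b|}\big)\,,\qquad
B_{bj},\ C_{ib}=O\big(r^{|b|}\big)\,.
\end{equation}
Also, by \eqref{KG}, \eqref{est} and dominated convergence,
\begin{equation}\label{lim}
(CB-D)_{ij}\to K(u_i,u_j)\,,\qquad N\to\infty\,.
\end{equation}

\subsubsection{}

In Lemma \ref{border}, subtract from the second block column the first
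one multiplied on the right by $B$. This gives
\begin{equation}\label{reduced}
Z_N(U)=\det\begin{pmatrix}A&(1-A)B\\-C&CB-D\end{pmatrix}.
\end{equation}
The absolute value of a determinant is at most the product of the
$\ell^1$-norms of its columns. By \eqref{ABC}, the column of
\eqref{reduced} with index $b\in V$ has norm at most
$1+O(r^{N-|b|}+r^{|b|})$, so the product of these $N$ norms is bounded
independently of $N$. In each of the other $n$ columns, the lower part
is bounded by \eqref{lim}, and the upper part has norm at most
$$
\sum_{a,b\in V}O\big(r^{2N-|a|-|b|}\,r^{|b|}\big)=O(Nr^N)\,.
$$
Expanding by linearity in these $n$ columns, we see that erasing the
upper right block changes \eqref{reduced} by $O(Nr^N)$. That is,
$$
Z_N(U)=Z_N\,\det(CB-D)+O(Nr^N)\,.
$$
Letting $N\to\infty$ and using \eqref{lim}, we get \eqref{goal}. This
completes the proof of the following result.

\begin{theorem}[Okounkov--Reshetikhin]\label{main}
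For any parameters $\phi[m]$ as in Section \ref{param} and any finite
set $U\subset\Z\times(\Z+\oh)$, the Schur process satisfies
$$
\rho(U)=\det\big(K(u,v)\big)_{u,v\in U}\,,
$$
where
$$
\sum_{x,y\in\Z+\frac12}z^x\,w^{-y}\,K((s,x),(t,y))=
\frac{\sqrt{zw}}{z-w}\,\frac{\Phi(s,z)}{\Phi(t,w)}\,.
$$
Here $\Phi$ is the function \eqref{Phi}, and the right side is expanded
for $|z|>|w|$ when $s\ge t$ and for $|z|<|w|$ when $s<t$.
\end{theorem}

\begin{remark}
Each fixed entry $A_{ab}$ tends to $\delta_{ab}$, and yet $\det A$ tends
to $Z$. The partition function is carried by the corner of $A$ where
$a$ and $b$ are both near $-N$. The normalization \eqref{norm} has moved
it far away from the set $U$, which is why it factors out without being
computed.
\end{remark}

\appendix

\section{Existence of the process}

Here we verify that Definition \ref{defS} always makes sense. Put
$\gamma_k[m]=(\log\phi[m])_k$. By the assumptions of Section \ref{param}
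and Cauchy's estimates, there is an $r\in(0,1)$ such that
$$
\sigma=\sum_{m,k}|k|\,|\gamma_k[m]|\,r^{-|k|}<\infty\,.
$$

\subsection{Nonnegative weights}

In the probabilistic case no further tools are needed. The norm
$\sum_k|f_k|\,r^{-|k|}$ is submultiplicative, so the constant $c$ of
Section \ref{walks} is at most $e^{2\sigma}$ for every $L$. Lemma
\ref{border} and \eqref{est} do not rely on the convergence of $Z$, and
the bound by column norms gives
$$
Z_N=\det A\le\exp\big(c/(1-r)^2\big)
$$
for all $N$ and $L$. Since the empty configuration has weight $1$, it
follows that $1\le Z<\infty$.

\subsection{Complex weights}

For complex weights we use two textbook facts. For $k>0$ define a matrix
$P_k$ by $p_k\,s_\mu=\sum_\lambda P_k(\mu,\lambda)\,s_\lambda$, where
$p_k$ is the power sum, and let $P_{-k}$ be its transpose. The first
fact is that $P_k(\mu,\lambda)=\pm1$ if $\fS(\lambda)$ is obtained from
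$\fS(\mu)$ by moving one point by $k$ to a vacant site, and
$P_k(\mu,\lambda)=0$ otherwise \cite[I.3, Example 11]{M}. The second is
the skew Cauchy identity \cite[I.5, Example 26]{M}
\begin{equation}\label{Cauchy}
\sum_\lambda s_{\lambda/\mu}(X)\,s_{\lambda/\kappa}(Y)=
\exp\Big(\sum_{k>0}\frac{p_k(X)\,p_k(Y)}{k}\Big)
\sum_\nu s_{\kappa/\nu}(X)\,s_{\mu/\nu}(Y)\,.
\end{equation}
The functions $s_{\lambda/\nu}(\phi^\pm[m])$ correspond to the
specializations $p_k=k\,\gamma_{\pm k}[m]$. So the case
$\kappa=\emptyset$ of \eqref{Cauchy} shows that, as a matrix,
$$
\bS_{\phi[m]}=\exp\Big(\sum_{k<0}\gamma_k[m]\,P_k\Big)\,
\exp\Big(\sum_{k>0}\gamma_k[m]\,P_k\Big)\,.
$$

Expanding all the exponentials turns $Z$ into a sum over walks on
partitions from $\emptyset$ to $\emptyset$. Consider the walks along
which the maximum of $|\lambda|$ is $d$. Their moves satisfy
$\sum|k|\ge2d$. A partition $\lambda$ of size at most $d$ has at most
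$\sqrt{2d}$ distinct nonzero parts, so $\fS(\lambda)$ consists of at
most $1+\sqrt{2d}$ runs of consecutive points. In each run, at most
$|k|$ points can be moved by $k$ to a vacant site. The total absolute
weight of these walks is therefore at most
$$
r^{2d}\,\exp\big(\sigma\,(1+\sqrt{2d})\big)\,,
$$
which is summable over $d$. Thus $Z$ converges absolutely, both as a sum
over configurations and as a power series in the $\gamma_k[m]$.

Finally, using \eqref{Cauchy} repeatedly to move all the downward steps
in front of the upward ones gives the identity of formal power series
$$
Z=\exp\Big(\sum_{m<m'}\sum_{k>0}k\,\gamma_k[m]\,\gamma_{-k}[m']\Big)\,,
$$
as in \cite[Proposition 2.1]{BR}. Both sides converge absolutely, so the
identity holds numerically, and $Z\ne0$.

\end{document}
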